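\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of generic thinness in $\SL_n(\ZZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fuchs and Rivin that, for every $n\geq 2$, a random pair of matrices from the symmetrized Euclidean ball of radius $X$ in $\SL_n(\ZZ)$ generates a thin free group with probability $1-o(1)$. One argument covers all $n$ and any fixed number of generators, and it proves Zariski density along the way. The only deep result we quote is the Howe--Moore mixing theorem.
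\end{abstract}

\maketitle

\section{Introduction}

A group $\Lambda\leq\GL_n(\ZZ)$ is \emph{thin} when it has infinite index in the group of integer points of its Zariski closure.

The affine sieve \cite{BGS} made such groups accessible to number theory; see \cite{Sarnak} for a survey. It can be hard to decide whether a particular finite set of matrices generates a thin group. This paper concerns what happens for a random set.

One way to choose the generators is to run long independent random walks on $\SL_n(\ZZ)$. In this combinatorial model they generate a free group with high probability, by work of Aoun \cite{Aoun}, and a Zariski dense one, by work of Rivin \cite{R1}. For $n\geq3$ thinness follows.

Fuchs and Rivin \cite{FR} instead order matrices by the Euclidean operator norm $\|\cdot\|$. They found that for $n\geq 3$ a typical matrix in the ordinary norm ball lacks the contraction needed for ping-pong, and so they introduced the \emph{symmetrized} ball
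\[
B'_X:=\{\gamma\in\SL_n(\ZZ)\;|\;\|\gamma\|\leq X,\ \|\gamma^{-1}\|\leq X\}.
\]
Let $\mu'_X$ be the uniform probability measure on $r$-tuples $g=(g_1,\dots,g_r)$ of elements of $B'_X$, and let $\Lambda(g)=\langle g_1,\dots,g_r\rangle$. A property is \emph{generic} if its $\mu'_X$-probability tends to $1$ as $X\to\infty$. We prove the following, whose case $r=2$ contains the main theorem of \cite{FR}.

\begin{thm}\label{main}
Let $n\geq2$ and $r\geq 2$. Then
\[
\lim_{X\to\infty}\mu'_X(\{g\;|\;\Lambda(g)\text{ is thin}\})=1.
\]
Moreover, $\Lambda(g)$ is generically free of rank $r$ and Zariski dense in $\SL_n(\CC)$.
\end{thm}

For $n\geq3$, the proof in \cite{FR} uses the ping-pong criterion of Breuillard--Gelander \cite{BG} and the counting and equidistribution theorems of Eskin--McMullen \cite{EM} and Gorodnik--Oh \cite{GO}. To apply these it shows that certain families of sets are well-rounded. It then obtains infinite index from property (T) and quotes Zariski density from other work. The case $n=2$ has a separate proof, by way of closed geodesics and Hausdorff dimension. Bulinski, Ostafe and Shparlinski \cite{BOS} showed that one lemma in that proof is false, and gave an elementary proof of generic freeness in $\SL_2(\ZZ)$ with a power saving. We know of no other proof for general $n$.

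We keep the central idea of \cite{FR}, which is to play ping-pong in a middle exterior power, using a gap between the middle singular values. The simplification comes from three changes. First, we only bound the number of bad tuples from above. Mixing does this directly for arbitrary sets, so neither well-roundedness nor equidistribution in sectors is needed. Second, general position for ping-pong and Zariski density both follow from a single statement, Lemma~\ref{poly}: a polynomial is rarely much smaller at a lattice point than it is nearby. Third, ping-pong takes the form of a lower bound for norms of words. This bound excludes unipotent elements, and so gives infinite index for all $n\geq 2$ at once.

The individual tools have well-known sources. Lemma~\ref{pingpong} is a weak form of the avalanche principle of Goldstein--Schlag \cite{GS}; see Duarte--Klein \cite{DK} for arbitrary dimension. Counting by thickening lattice points and applying mixing goes back to Margulis and is the method of \cite{EM}. Comparing a polynomial with its maximum on a neighborhood is familiar from nondivergence estimates such as \cite{KM}. Testing Zariski density in the adjoint representation is also standard; see for example \cite{R2}. We prove what we need of each of these.

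In Section~\ref{subgroups} we prove Theorem~\ref{main}, apart from one counting lemma, which is proved in Section~\ref{mixing}. Section~\ref{lyap} records a consequence for Lyapunov exponents, and Section~\ref{future} lists some questions that the argument leaves open.

\section{Subgroups of $\SL_n(\ZZ)$ for $n\geq 2$}\label{subgroups}

By a \emph{letter} we mean one of the $2r$ symbols $g_i^{\pm1}$, regarded as a function of $g$. We will deduce Theorem~\ref{main} from the following.

\begin{prop}\label{growth}
Fix $0<\delta<1/4$. Generically, every reduced word $w$ in the letters satisfies
\begin{equation}\label{wordbound}
\|w(g)\|\geq X^{(1-3\delta)\ell(w)},
\end{equation}
where $\ell(w)$ is the length of $w$.
\end{prop}

Throughout, $G=\SL_n(\RR)$, $\Gamma=\SL_n(\ZZ)$ and $K=\SO_n(\RR)$. Let $m$ be the bi-invariant Haar measure on $G$ for which $G/\Gamma$ has volume $1$. We also write $m$ for its products. Put
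\[
D_X:=\{h\in G\;|\;\|h\|\leq X,\ \|h^{-1}\|\leq X\},
\]
so that $B'_X=\Gamma\cap D_X$, $D_X^{-1}=D_X$ and $D_XD_Y\subset D_{XY}$. An exponent on a set denotes a Cartesian power, and tuples are multiplied coordinatewise. The singular values of an operator $A$ are $\sigma_1(A)\geq\sigma_2(A)\geq\cdots$. Implied constants may depend on $n$ and $r$, and $X$ is always large.

\subsection{Ping-pong}

The following lemma says that if a sequence of operators is nearly of rank one, and neighbors do not cancel too much, then neither does the whole product.

\begin{lemma}\label{pingpong}
Let $0<\epsilon\leq1$, and let $A_1,\dots,A_\ell$ be nonzero operators on a Euclidean space such that
\[
\sigma_2(A_j)\leq\frac{\epsilon^2}{10}\|A_j\|\quad(j\leq\ell),\qquad
\|A_{j+1}A_j\|\geq\epsilon\|A_{j+1}\|\,\|A_j\|\quad(j<\ell).
\]
Then $\|A_\ell\cdots A_1\|\geq(\epsilon/2)^\ell\,\|A_\ell\|\cdots\|A_1\|$.
\end{lemma}

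\begin{proof}
Scale so that every $\|A_j\|=1$. Put $\eta=\epsilon^2/10$, $C_0=I$ and $C_j=A_jC_{j-1}$. We show by induction that $\|C_j\|\geq\frac\epsilon2\|C_{j-1}\|$. This is clear for $j=1$; assume it for some $j<\ell$. The singular value decomposition gives an operator $R$ of rank one and norm one with $\|A_j-R\|\leq\eta$. Such an operator satisfies $\|ARC\|=\|AR\|\,\|RC\|$ for all $A$ and $C$. Hence
\begin{align*}
\|C_{j+1}\|&\geq\|A_{j+1}R\|\,\|RC_{j-1}\|-\eta\|C_{j-1}\|\\
&\geq(\epsilon-\eta)\|C_j\|-2\eta\|C_{j-1}\|\\
&\geq\Big(\epsilon-\eta-\frac{4\eta}{\epsilon}\Big)\|C_j\|\geq\frac\epsilon2\|C_j\|.\qedhere
\end{align*}
\end{proof}

\subsection{Singular values in the symmetrized ball}

For $h\in G$ let $t(h)=(\log\sigma_1(h),\dots,\log\sigma_n(h))$. This vector lies in the hyperplane $\mathfrak a=\{t\in\RR^n\;|\;\sum t_i=0\}$, and $h\in D_X$ if and only if $\|t(h)\|_\infty\leq\log X$. By the integration formula for the Cartan decomposition \cite[Proposition~5.28]{Knapp}, the image of $m$ under $h\mapsto t(h)$ is a constant multiple of
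\begin{equation}\label{haar}
\prod_{i<j}\sinh(t_i-t_j)\,dt\qquad\text{on }\{t\in\mathfrak a\;|\;t_1\geq\dots\geq t_n\}.
\end{equation}
Define $v\in\mathfrak a$ and $N>0$ by
\[
v_i=\operatorname{sgn}(n+1-2i),\qquad N=\sum_i|n+1-2i|=\lfloor n^2/2\rfloor.
\]
Thus $v=(1,\dots,1,-1,\dots,-1)$, with a zero in the middle when $n$ is odd.

\begin{lemma}\label{volume}
We have $m(D_X)\asymp X^N$. Uniformly for $T\geq0$,
\[
m(\{h\in D_X\;|\;\|t(h)-v\log X\|_\infty\geq T\})\ll e^{-T/2}X^N.
\]
\end{lemma}

\begin{proof}
Put $L=\log X$ and $\lambda(t)=\sum_{i<j}(t_i-t_j)=\sum_i(n+1-2i)t_i$, so that $\lambda(v)=N$. For $t\in\mathfrak a$ with $\|t\|_\infty\leq L$ we have
\[
NL-\lambda(t)=\sum_i|n+1-2i|\,|Lv_i-t_i|\geq\|Lv-t\|_\infty,
\]
because at most one weight vanishes and the coordinates of $Lv-t$ sum to zero. So the density in \eqref{haar} is at most $e^{\lambda(t)}\leq X^Ne^{-\|t-Lv\|_\infty}$. Integrating over $\mathfrak a$ gives both upper bounds.

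For the lower bound, take $t=(L-1)v+u$, where $u$ ranges over a fixed compact subset of positive measure of $\{u\in\mathfrak a\;|\;1>u_1>\dots>u_n>-1\}$. Then $\|t\|_\infty\leq L$ and $t_i-t_j\gg1$ for $i<j$, so the density is $\gg e^{\lambda(t)}\gg X^N$.
\end{proof}

The next lemma passes from volumes to lattice points. Its proof, in Section~\ref{mixing}, uses only mixing and the estimate $m(D_X)\asymp X^N$.

\begin{lemma}\label{count}
Let $U\subset D_2$ be a compact symmetric neighborhood of the identity in $G$. Let $E\subset D_X^r$, and let $E'\subset G^r$ be a Borel set containing $U^rEU^r$. Then
\[
\mu'_X(E)\leq C\,\frac{m(E'\cap D_{4X}^r)}{X^{rN}}+O_U(X^{-N}),
\]
where $C$ depends only on $n$ and $r$, and in particular not on $U$.
\end{lemma}

\begin{lemma}\label{gap}
Fix $\delta>0$. Generically, every letter $s$ satisfies
\[
\|t(s)-v\log X\|_\infty<\delta\log X.
\]
\end{lemma}

\begin{proof}
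Inversion reverses and negates $t(h)$, and this operation fixes $v$. So we need only consider the letters $g_i$. Let $E\subset D_X^r$ be the set where the inequality fails for some $g_i$, and take $U=D_2$. Multiplying on both sides by elements of $U$ changes each singular value by a factor of at most $4$. Hence every tuple in $U^rEU^r$ has a coordinate $h$ with
\[
\|t(h)-v\log(4X)\|_\infty\geq\delta\log X-\log16.
\]
By Lemma~\ref{volume}, the tuples in $D_{4X}^r$ with such a coordinate have measure $\ll X^{rN-\delta/2}$. Lemma~\ref{count} now gives $\mu'_X(E)\to0$.
\end{proof}

\subsection{Small values of polynomials}

Let $P$ be a map from $G^r$ to a finite-dimensional real normed space, given by polynomials in the matrix entries. Words in the letters are examples, since inversion is polynomial on $G$. Put $\Omega=D_2^r$ and
\[
P^*(g):=\max_{x,y\in\Omega}\|P(xgy)\|.
\]

\begin{lemma}\label{poly}
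Suppose that $P$ is not identically zero, and fix $\delta>0$. Then generically $\|P(g)\|>X^{-\delta}P^*(g)$.
\end{lemma}

\begin{proof}
The maps $P_g(x,y)=P(xgy)$ on $G^r\times G^r$ are nonzero polynomials of bounded degree, so they span a finite-dimensional space $W$. A nonzero element of $W$ is analytic on a connected manifold, and so vanishes only on a null set. Therefore $|f|=\max_{\Omega\times\Omega}\|f\|$ is a norm on $W$, and $|P_g|=P^*(g)$. The maximum over $D_4^r\times D_4^r$ is an equivalent norm. Since $\Omega$ is symmetric, it follows that there is a constant $c$ with
\begin{equation}\label{comparable}
c^{-1}P^*(g)\leq P^*(xgy)\leq c\,P^*(g)\qquad(g\in G^r,\ x,y\in\Omega).
\end{equation}
Let $S$ be the unit sphere of $W$, and for $\epsilon>0$ put
\[
\omega(\epsilon)=\sup_{f\in S}\,m(\{(x,y)\in\Omega\times\Omega\;|\;\|f(x,y)\|\leq\epsilon\}).
\]
Then $\omega(\epsilon)\to0$ as $\epsilon\to0$. Otherwise, by compactness of $S$, some $f\in S$ would vanish on a set of positive measure.

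We first show that the set $E_\epsilon=\{g\in G^r\;|\;\|P(g)\|\leq\epsilon P^*(g)\}$ has small volume. Consider the triples $(x,g,y)\in\Omega\times D_{4X}^r\times\Omega$ with $xgy\in E_\epsilon$. For fixed $(x,y)$, the admissible $g$ include all of $x^{-1}(E_\epsilon\cap D_X^r)y^{-1}$. For fixed $g$, the admissible $(x,y)$ satisfy $\|P_g(x,y)\|\leq c\epsilon|P_g|$ by \eqref{comparable}. So Fubini's theorem gives
\begin{equation}\label{smallvolume}
m(\Omega)^2\,m(E_\epsilon\cap D_X^r)\leq\omega(c\epsilon)\,m(D_{4X})^r\ll\omega(c\epsilon)X^{rN}.
\end{equation}

Next, $S$ is equicontinuous. Given $\epsilon$, we may therefore choose $U$ as in Lemma~\ref{count} so small that $\|f(x,y)-f(1,1)\|\leq\epsilon$ for all $f\in S$ and $x,y\in U^r$. For such $x,y$ and for $g\in E_\epsilon$,
\[
\|P(xgy)\|\leq2\epsilon P^*(g)\leq2c\epsilon P^*(xgy).
\]
In other words, $U^rE_\epsilon U^r\subset E_{2c\epsilon}$. Lemma~\ref{count} and \eqref{smallvolume} now yield
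\[
\limsup_{X\to\infty}\mu'_X(E_\epsilon)\ll\omega(2c^2\epsilon),
\]
with an implied constant independent of $\epsilon$. Since $E_{X^{-\delta}}\subset E_\epsilon$ for large $X$, the lemma follows on letting $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We begin by checking the two hypotheses of Lemma~\ref{pingpong}.

\begin{proof}[Proof of Proposition~\ref{growth}]
Let $k=\lfloor n/2\rfloor$, let $\rho$ be the representation of $G$ on $\bigwedge^k\RR^n$, and put $\epsilon=X^{-\delta}$. The two largest singular values of $\rho(h)$ are $\sigma_1\cdots\sigma_k$ and $\sigma_1\cdots\sigma_{k-1}\sigma_{k+1}$, where $\sigma_i=\sigma_i(h)$. Since $v_k=1$ and $v_{k+1}\leq0$, Lemma~\ref{gap} shows that generically every letter $s$ satisfies
\[
\|\rho(s)\|\geq X^{k(1-\delta)},\qquad
\frac{\sigma_2(\rho(s))}{\|\rho(s)\|}\leq X^{2\delta-1}\leq\frac{\epsilon^2}{10}.
\]
The last inequality holds for large $X$ because $\delta<1/4$.

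Now fix letters $s,s'$ such that the word $ss'$ is reduced, and let $P(g)=\rho(ss')$. We claim that for every $g$,
\begin{equation}\label{aligned}
P^*(g)\geq\|\rho(s)\|\,\|\rho(s')\|.
\end{equation}
Write $s=\kappa_1a\kappa_2$ and $s'=\kappa_3a'\kappa_4$, with $\kappa_i\in K$ and with $a,a'$ diagonal with nonincreasing positive entries. For $\kappa=\kappa_2^{-1}\kappa_3^{-1}$ we have
\[
\|\rho(s\kappa s')\|=\|\rho(aa')\|=\|\rho(s)\|\,\|\rho(s')\|.
\]
Replace $g_i$ by $g_i\kappa$ if $s=g_i$, and by $\kappa^{-1}g_i$ if $s=g_i^{-1}$. As $K\subset D_2$, the new tuple has the form $xgy$ with $x,y\in\Omega$. The substitution turns $ss'$ into $s\kappa s'$ if $s'$ involves a different generator, and into $s\kappa s'\kappa$ if $s'=s$. Since $\rho(\kappa)$ is orthogonal, \eqref{aligned} follows in both cases.

By Lemma~\ref{poly} and \eqref{aligned}, generically $\|\rho(ss')\|\geq\epsilon\|\rho(s)\|\,\|\rho(s')\|$ for all of the finitely many such pairs $s,s'$. Lemma~\ref{pingpong} then applies to every reduced word $w$. With $\ell=\ell(w)$, it gives
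\[
\|w(g)\|^k\geq\|\rho(w(g))\|\geq\big(\tfrac12X^{k(1-\delta)-\delta}\big)^{\ell}\geq X^{k(1-3\delta)\ell}
\]
as soon as $X^\delta\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta=1/6$, and suppose that $g$ satisfies \eqref{wordbound}. Every nonempty reduced word then has norm greater than $1$, so $\Lambda(g)$ is free of rank $r$. If $\Lambda(g)$ had finite index in $\Gamma$, some nonempty reduced word $w$ would represent $I+qE_{12}$ for an integer $q\geq1$, where the $E_{ij}$ are the matrix units. The reduced form of $w^j$ has length at least $j$, so we would have
\[
1+jq\geq\|I+jqE_{12}\|\geq X^{j/2}
\]
for all $j\geq1$, which is absurd. So $\Lambda(g)$ has infinite index in $\Gamma$.

It remains to prove generic Zariski density. Let $a=I+E_{12}$, and let $b\in\Gamma$ satisfy $be_i=\pm e_{i+1}$, with indices modulo $n$. Conjugating $a^{\pm1}$ by powers of $b$ gives every $I+E_{i,i+1}$, and commutators of these give every $I+E_{ij}$ with $i\neq j$. Hence the Zariski closure of $\langle a,b\rangle$ contains all elementary matrices and equals $\SL_n(\CC)$. In particular $\langle a,b\rangle$ acts irreducibly on $\mathfrak{sl}_n(\CC)$. By Burnside's theorem, an irreducible group of operators on a finite-dimensional complex vector space spans the full endomorphism algebra. So there are words $w_1,\dots,w_d$, with $d=(n^2-1)^2$, such that the $\Ad w_j(a,b)$ form a basis of $\operatorname{End}(\mathfrak{sl}_n(\CC))$. Let
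\[
P(g)=\det\big(\Ad w_1(g_1,g_2),\dots,\Ad w_d(g_1,g_2)\big),
\]
computed in a fixed basis of $\operatorname{End}(\mathfrak{sl}_n(\RR))$. This polynomial is not identically zero on $G^r$, so generically $P(g)\neq0$ by Lemma~\ref{poly}.

When $P(g)\neq0$, the group $\Lambda(g)$ acts irreducibly on $\mathfrak{sl}_n(\CC)$. The Lie algebra of its Zariski closure is an invariant subspace, which is nonzero when $\Lambda(g)$ is infinite. So generically the closure is $\SL_n(\CC)$. The integer points of the closure then form $\Gamma$, in which $\Lambda(g)$ has infinite index. Thus $\Lambda(g)$ is generically thin.
\end{proof}

\section{Mixing}\label{mixing}

We now prove Lemma~\ref{count}. We use the following case of the Howe--Moore theorem.

\begin{thm}[Howe--Moore \cite{HM}]\label{howemoore}
For every real-valued $F\in L^2(G/\Gamma)$,
\[
\int_{G/\Gamma}F(z)F(h^{-1}z)\,dz\longrightarrow\Big(\int_{G/\Gamma}F(z)\,dz\Big)^2
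\]
as $h$ leaves every compact subset of $G$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{count}]
Let $F(x\Gamma)=\sum_{\gamma\in\Gamma}1_U(x\gamma)$. This function is bounded, since $U$ is compact and $\Gamma$ is discrete, and its integral is $m(U)$. Hence
\[
\phi_U(h):=\frac1{m(U)^2}\int_{G/\Gamma}F(z)F(h^{-1}z)\,dz
\]
is bounded, and it tends to $1$ at infinity by Theorem~\ref{howemoore}. Let $x,y$ be independent and uniformly distributed in $U$. For every Borel set $A\subset G$ we have
\begin{equation}\label{unfold}
\begin{aligned}
\sum_{\gamma\in\Gamma}\Pr(x\gamma y\in A)
&=\frac1{m(U)^2}\int_A\int_U\sum_{\gamma\in\Gamma}1_U(h^{-1}x\gamma)\,dm(x)\,dm(h)\\
&=\int_A\phi_U\,dm.
\end{aligned}
\end{equation}
The first equality comes from substituting $h=x\gamma y$ and using $U=U^{-1}$. The second is unfolding.

Apply \eqref{unfold} first with the fixed neighborhood $D_2$. If $x\gamma y\in D_{X/4}$ then $\gamma\in D_X$, and if $\gamma\in D_X$ then $x\gamma y\in D_{4X}$. Therefore
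\[
\int_{D_{X/4}}\phi_{D_2}\,dm\leq|B'_X|\leq\int_{D_{4X}}\phi_{D_2}\,dm,
\]
and Lemma~\ref{volume} gives
\begin{equation}\label{size}
|B'_X|\asymp X^N.
\end{equation}

Now use the given $U$, and take the $r$-fold product of the measure in \eqref{unfold}. If $\gamma\in E\cap\Gamma^r$ and $x,y\in U^r$, then $x\gamma y\in E'\cap D_{4X}^r$. So
\[
|E\cap\Gamma^r|\leq\int_{E'\cap D_{4X}^r}\phi_U(h_1)\cdots\phi_U(h_r)\,dm(h).
\]
There is a compact set $Q$, depending on $U$, outside which $\phi_U\leq2$. The tuples with no coordinate in $Q$ contribute at most $2^rm(E'\cap D_{4X}^r)$. The others contribute $O_U(m(D_{4X})^{r-1})=O_U(X^{(r-1)N})$. Dividing by $|B'_X|^r$ and using \eqref{size} completes the proof.
\end{proof}

\section{Lyapunov exponent estimates}\label{lyap}

Let $s_1,s_2,\dots$ be independent uniformly chosen letters, and let $\chi(g)$ be the almost sure limit of $\frac1j\log\|s_1\cdots s_j\|$. Fuchs and Rivin \cite{FR} show that this Lyapunov exponent tends to infinity in probability. Proposition~\ref{growth} gives its size.

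\begin{thm}
As $X\to\infty$, the ratio $\chi(g)/\log X$ tends to $1-1/r$ in $\mu'_X$-probability.
\end{thm}

\begin{proof}
Let $\ell_j$ be the reduced length of $s_1\cdots s_j$. Away from $0$ it decreases by one with probability $1/(2r)$ and otherwise increases by one, so $\ell_j/j\to1-1/r$ almost surely. By Proposition~\ref{growth}, generically
\[
(1-3\delta)\,\ell_j\log X\leq\log\|s_1\cdots s_j\|\leq\ell_j\log X
\]
for all $j$. Divide by $j$, and recall that $\delta$ may be taken arbitrarily small.
\end{proof}

\section{Directions for further study}\label{future}

By \eqref{size}, a generic property stays generic if $B'_X$ is replaced by any sets lying between $B'_{X/M}$ and $B'_{MX}$, for a fixed $M$. So Theorem~\ref{main} holds with strict inequalities in the definition of $B'_X$, and for the symmetrized balls of any matrix norm. For $n=2$ it also covers the ordinary ball, since there $\|\gamma^{-1}\|=\|\gamma\|$. It says nothing about the ordinary ball for $n\geq3$, where the analog of Lemma~\ref{gap} does not supply a gap at the same place for a matrix and its inverse.

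Our proof also gives no rate of convergence. For $n=2$, the probability that the generators satisfy a relation is $X^{-1+o(1)}$ by \cite{BOS}. It would be interesting to find the correct exponent for $n\geq3$.

\end{document}
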